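# Selling Many Items with Negative Externalities: A Tight Bound for Regulating Only Production or Only Payments

Claude

*Autonomous unpublished manuscript*

## Abstract

Insecure devices harm third parties. A regulator can respond with security standards for the seller, fines for the owners of compromised devices, or both. Chattopadhyay, Feamster, Ferreira, Huang and Weinberg showed that one instrument is approximately optimal for a single item sold at a single price, and left multiple items open.

We determine the worst-case cost of using one instrument in general markets. We allow any number of items and buyers, arbitrary valuations, supply constraints, and any log-convex relation between security and risk. The benchmark is any Bayesian incentive compatible mechanism that does not sell at a loss. It may attach a different fine and standard to every device it sells.

If the benchmark's devices are compromised at rate $\rho$, then a mechanism using only fines or only standards earns an $\Omega(1/\log\log(1/\rho))$ fraction of its profit, with no increase in externalities. This bound is tight, even for one buyer and a benchmark that regulates all devices identically. The fraction becomes a constant, independent of $\rho$ and of the size of the market, when each buyer has a constant probability of being noticeably better than the seller at providing security.

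## 1 Introduction

A hacked camera or router mostly harms people who neither bought nor sold it. The manufacturer and the owner can each make an attack less likely, so a regulator can put pressure on either one. Does the regulator need to do both?

Chattopadhyay et al. [6] made this question quantitative. In their model a policy specifies a security standard, a fine and a price. Each buyer privately knows her value and her *effectiveness* $k$ at turning effort into security, where the seller's effectiveness is $1$. A policy is *simple* if the standard or the fine is zero. They proved that some simple policy keeps $1/8$ of the profit of any given policy, with at most $40/3$ times its externalities. They proposed multiple items as a direction for future work.

Multiple items raise two new difficulties. First, effectiveness belongs to the person, so it correlates her net values for all of her devices. With correlated values, optimal mechanisms have no useful approximate description [4, 13], and revenue can fall when values rise [14]. We therefore cannot assume that a cheaper form of regulation is a more profitable one. Second, a change in regulation changes which bundle each buyer selects, and may steer careless buyers toward risky products.

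Our results are as follows. Call the fraction of sold devices that are compromised the *compromise rate* $\rho$.

1. **One instrument nearly suffices in every market (Theorem 1).** Every mechanism can be replaced by a simple one with no more externalities and an $\Omega(1/\log\log(1/\rho))$ fraction of the profit. The bound does not depend on the number of items, the number of buyers, or the valuations.
2. **For most populations the loss is a constant (Theorem 2).** If each buyer has $k\ge 1+\eta$ with probability at least $\delta$, the fraction is $\Omega(\delta/\log(2/\eta))$.
3. **The dependence on $\rho$ and on $\eta$ is optimal (Theorem 3).** This holds even if the simple mechanism may cause far more externalities. It holds for identical items under one common policy, and for one item offered at several security levels. So the constant-factor guarantee of [6] does not extend to either setting.

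Together, these results identify when the two instruments are worth combining. A large gain requires buyers who are only slightly more effective than the seller, at many different scales of $k-1$.

As in [6], the regulator controls prices, and values are independent of effectiveness. We do not study sellers who set prices strategically against each other.

## 2 Related Work

**Fines and standards.** The closest work is [6]. We use its model of effort, and two of our steps develop its ideas: turning a buyer's security expenses into a standard, and using a standard when ineffective buyers cannot be driven away by fines. Its guarantee compares single posted policies, and we know of no earlier guarantee for several items or for menus.

Whether liability and safety regulation should be used jointly is a classical question in law and economics [18, 21, 22]. Baumann and Rasch [1] study liability when a monopolist uses safety to price discriminate. Kang [17] compares price and quantity regulation under a worst-case welfare criterion. These papers characterize optimal policies in particular models. We bound the loss from dropping an instrument, uniformly over markets.

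**Black-box transformations.** Our repricing lemma combines two known tools. One is the matching of types to surrogate types [3, 15], in the fractional form of Bei and Huang [3]. The other is a proportional discount that protects revenue when values are perturbed [9, 20]. The usual bound charges the perturbation against revenue. That is not enough here, because the perturbation can be much larger than the profit, and externalities must be controlled too.

**Lower bounds.** Our construction uses security as a way of damaging a good, in the sense of Deneckere and McAfee [10]. We analyze it with a virtual-value argument [5, 19].

**Security investment.** The model of [6] has an exponential risk curve. We allow every log-convex curve. This class is standard in security economics [2, 16] and contains both families of Gordon and Loeb [12].

## 3 Model

**Security.** Each item has a *risk curve* $g:[0,\infty)\to(0,1]$, which gives the probability of compromise at each security level. It is continuously differentiable, strictly decreasing and log-convex. In [6], $g(z)=e^{-z}$. Items may have different curves. All definitions below are made item by item, so we omit the item from the notation.

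**Regulatory policy.** A *policy* is a pair $(y,c)\in\mathbb R_+^2$. The seller builds in security $c$ at cost $c$. The owner pays the fine $y$ if the item is compromised. Fines are not revenue for the seller. A *device* $d$ is an item together with a policy.

**Buyer properties.** A buyer has a valuation $v$ and an effectiveness $k\ge0$. The valuation is any real function on bundles with $v(\emptyset)=0$. Additive production costs can be absorbed into it. We work with $\theta=1/k\in(0,\infty]$, the buyer's cost per unit of security. After receiving a device she adds security $x$ to it, and incurs the *loss*
$$\ell(\theta,y,c)=\min_{x\ge0}\ \{\theta x+y\,g(c+x)\}.$$
For $\theta=\infty$ she takes $x=0$. The device's *risk* is $r(\theta,y,c)=g(c+x)$ at the minimizer, and its *burden* is $b(\theta,y,c)=c+\ell(\theta,y,c)$. We also write $r(\theta,d)$ and $b(\theta,d)$. When there is no standard we write
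$$\varphi(\theta,y)=\ell(\theta,y,0),\qquad R(\theta,y)=r(\theta,y,0).$$
We define $\varphi(0,y)$ as the corresponding infimum.

**Population of buyers.** Types $t=(v,\theta)$ are independent across buyers and need not be identically distributed. Each buyer's $v$ is independent of her $\theta$. Values of different items may be arbitrarily correlated. All distributions and lotteries have finite support, and no bound depends on the support size. The set of feasible allocations is arbitrary, provided that any buyer's bundle may be replaced by $\emptyset$.

**Mechanisms.** A *mechanism* maps reported types to a random feasible allocation, a policy for each allocated item, and payments. A buyer's utility is her value minus her losses and her payment. We require Bayesian incentive compatibility (BIC) and interim individual rationality (IR).

The *margin* $\pi(t)$ of a buyer of type $t$ is her expected payment minus the expected total standard of her devices. We require $\pi(t)\ge0$, so that nothing is sold at a loss.

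**Definition (Simple mechanism).** A *fine mechanism* always has $c=0$. A *cost mechanism* always has $y=0$. A mechanism is *simple* if it is one or the other.

**Profits and externalities.** For a function $F(\theta,d)$, let $M[F]$ be the expected sum of $F$ over all devices that $M$ sells, where $\theta$ belongs to the device's owner. The profit $\mathrm{Prof}(M)$ is the sum of the expected margins. The externalities and the compromise rate are
$$\mathrm{Ext}(M)=M[r],\qquad \rho=M[r]/M[1].$$
A subscript $I$, as in $M_I[F]$, $\mathrm{Prof}_I$ or $\mathrm{Ext}_I$, restricts the sum to buyers with $\theta\in I$.

The main model of [6] minimizes $\rho$, and its Appendix B minimizes $\mathrm{Ext}$. With several items only the latter is a sensible objective, since giving away harmless items lowers $\rho$ without preventing any attack.

### 3.1 An Intuitive Example

Take $g(z)=e^{-z}$, $\theta<1$, and a fine high enough that the buyer exerts effort. Then $b(\theta,y,c)=\varphi(\theta,y)+(1-\theta)c$, and the risk does not depend on $c$. Removing the standard saves $(1-\theta)c$.

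If the seller knew $\theta$, it could collect this saving. Since it does not, the saving can draw buyers toward low-margin offers. We will see that knowing $1-\theta$ up to a factor of two is enough to prevent this. Accordingly, define the *bands*
$$B_j=(1-2^{-j},\ 1-2^{-j-1}],\qquad j=0,1,2,\dots$$

### 3.2 Preliminary Observations

Write $\gamma=-g'$.

**Observation 1.**

- (a) $\ell$ and $r$ are nondecreasing in $\theta$, $\ell$ is nonincreasing in $c$, and $r$ is nonincreasing in $y$. Moreover $\ell(\theta,y',c)-\ell(\theta,y,c)=\int_y^{y'}r(\theta,s,c)\,ds$.
- (b) $b(\theta,y,c)-\varphi(\theta,y)=\int_0^c\max\{1-\theta,\ 1-y\gamma(z)\}\,dz$.
- (c) $r(2\theta,y,c)=r(\theta,y/2,c)\le 2r(\theta,y,c)$.
- (d) If $\theta\le1$, then $g(b(\theta,d))\le r(\theta,d)^\theta$, and $b(\theta,d)+\mu r(\theta,d)\ge\varphi(\theta,\mu)$ for all $\mu\ge0$.
- (e) $\varphi$ is nonnegative and concave in $\theta$, and $\varphi(\theta+\theta',y+y')\ge\varphi(\theta,y)+\varphi(\theta',y')$.

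*Proof.* By log-convexity, $g/\gamma$ is nondecreasing. Hence $\gamma$ is strictly decreasing, and it tends to $0$. Let $z(\theta,y)$ be the least $z\ge0$ with $y\gamma(z)\le\theta$. The buyer brings total security to $\max\{c,z(\theta,y)\}$. This and the envelope theorem give (a). It also gives
$$\ell(\theta,y,c)=y\,g(\infty)+\int_c^\infty\min\{\theta,y\gamma(z)\}\,dz,$$
which implies (b).

The equality in (c) holds because $z(\theta,y)$ depends only on $y/\theta$. For the inequality, let $z_1=z(\theta,y/2)\le z_2=z(\theta,y)$. It suffices to show $g(z_1)\le2g(z_2)$. If $z_1<z_2$, then $y\gamma(z_2)=\theta\ge y\gamma(z_1)/2$. So $\gamma(z_1)\le2\gamma(z_2)$, and the monotonicity of $g/\gamma$ gives the claim.

For (d), let $z=c+x$ be the total security. Then $b\ge\theta z$. Log-convexity gives $g(\theta z)\le g(z)^\theta g(0)^{1-\theta}\le r^\theta$. Also $b+\mu r\ge\theta z+\mu g(z)\ge\varphi(\theta,\mu)$.

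Part (e) holds because $\varphi$ is an infimum of nonnegative linear functions of $(\theta,y)$. ∎

By (a) and (c), for every $\Lambda>0$ and $\theta\ge1/2$,
$$\varphi(\theta,2\Lambda)-\varphi(\theta,\Lambda)\ \ge\ \Lambda R(\theta,2\Lambda)\ \ge\ \tfrac14\Lambda R(1,\Lambda).\tag{1}$$

The next observation combines profit and externalities into one objective. Call a pair $S,\lambda>0$ a *barrier* if every simple mechanism $N$ satisfies
$$\mathrm{Prof}(N)\le S+\lambda\,\mathrm{Ext}(N).$$

**Observation 2.** Let $S,X>0$. If no simple mechanism has $\mathrm{Prof}\ge S$ and $\mathrm{Ext}\le X$, then $(S,S/X)$ is a barrier.

*Proof.* Let $N$ be simple. If $\mathrm{Ext}(N)\le X$, then $\mathrm{Prof}(N)<S$. Otherwise, run $N$ with probability $X/\mathrm{Ext}(N)$ and do nothing with the remaining probability. This mechanism is simple and has externalities $X$. So $\mathrm{Prof}(N)\cdot X/\mathrm{Ext}(N)<S$. ∎

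## 4 Roadmap of Technical Sections

We prove three theorems. In the first two, the market is arbitrary and $M$ is any mechanism with positive profit. By IR, such a mechanism sells something, so $\mathrm{Ext}(M)>0$.

**Theorem 1.** Let $M$ have compromise rate $\rho$, and let $J$ be the least positive integer with $2^J\ge\ln(1/\rho)$. There is a simple mechanism $M'$ with
$$\mathrm{Ext}(M')\le\mathrm{Ext}(M),\qquad \mathrm{Prof}(M')\ge\frac{\mathrm{Prof}(M)}{10J+440}.$$

**Theorem 2.** Let $\eta,\delta\in(0,1]$ and $J=\lceil\log_2(2/\eta)\rceil$. Suppose that each buyer either has $k\ge1+\eta$ with probability at least $\delta$, or never has $1<k<1+\eta$. There is a simple mechanism $M'$ with
$$\mathrm{Ext}(M')\le\mathrm{Ext}(M),\qquad \mathrm{Prof}(M')\ge\frac{\delta\,\mathrm{Prof}(M)}{20J+530}.$$

**Theorem 3.** Let $g(z)=e^{-z}$ and $n\ge2$. There is a market with one buyer, who always has $k\ge1+4^{-n}$, and a deterministic menu $M$ with $\rho\ge\frac12\exp(-16^n)$, such that every simple mechanism $N$ with $\mathrm{Ext}(N)\le\exp(2^n)\,\mathrm{Ext}(M)$ has
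$$\mathrm{Prof}(N)\le\frac{10}{n}\,\mathrm{Prof}(M).$$
The example can be taken to have either of the following forms:

- (i) identical items, monotone submodular valuations, and one policy for all devices;
- (ii) a single item, one fine, and $n$ different standards.

In Theorem 3 the parameter $J$ of Theorem 1 is at most $4n+1$. Theorem 2 applies with $\delta=1$ and $J=2n+1$. Both bounds are therefore tight up to constant factors. We have not optimized the constants.

The proofs are organized as follows.

- Section 5 uses cost mechanisms to handle buyers with $\theta$ above, or very close to, $1$.
- Section 6 uses fine mechanisms to handle one band at a time.
- Section 7 proves the lower bound, and then adds up the bands to obtain Theorems 1 and 2.

Throughout Sections 5 and 6, we fix a barrier $(S,\lambda)$ and set $\Lambda=32\lambda$.

## 5 Warm-up: Ineffective Buyers

Under a cost mechanism, a buyer's effectiveness is irrelevant to her. We can therefore make her behave as though she had any effectiveness we like.

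**Lemma 1 (Imitation).** Let $M$ be a mechanism and $K\subseteq(0,\infty]$. Suppose $0\le\hat c(\theta,d)\le b(\theta,d)$ for all $\theta\in K$ and all devices $d$ of $M$. There is a cost mechanism $\hat M$ that ignores the buyers' effectiveness and satisfies
$$\mathrm{Prof}(\hat M)=\mathrm{Prof}_K(M)+M_K[b-\hat c],\qquad \mathrm{Ext}(\hat M)=M_K[g(\hat c)].$$

*Proof.* For each buyer, draw a fresh $\hat\theta$ from her distribution of $\theta$. Run $M$ on the reported valuations paired with these draws. A buyer with $\hat\theta\notin K$ receives nothing and pays nothing. For any other buyer, change the policy of each of her devices $d$ to $(0,\hat c(\hat\theta,d))$, and add $\ell(\hat\theta,d)$ to her payment.

Since $v$ and $\theta$ are independent, truthful reports give $M$ correctly distributed inputs. Given $\hat\theta\in K$, a buyer with valuation $v$ who reports $v'$ obtains exactly the utility in $M$ of type $(v,\hat\theta)$ reporting $(v',\hat\theta)$. So $\hat M$ is BIC and IR. Each device adds $b-\hat c\ge0$ to the margin and has risk $g(\hat c)$. ∎

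**Corollary 1.** Let $M$ be a mechanism with compromise rate $\rho$, and let $\theta_0\in(0,1]$. Then
$$\mathrm{Prof}_{[\theta_0,\infty]}(M)\le S+\lambda\,\rho^{\theta_0-1}\,\mathrm{Ext}(M).$$

*Proof.* Apply Lemma 1 with $K=[\theta_0,\infty]$ and $\hat c=b(\theta_0,d)$. For $\theta\in K$, Observation 1(a) and (d) give $g(\hat c)\le r(\theta_0,d)^{\theta_0}\le r(\theta,d)^{\theta_0}$. By Jensen's inequality,
$$\mathrm{Ext}(\hat M)\le M[r^{\theta_0}]\le M[1]\,\rho^{\theta_0}=\rho^{\theta_0-1}\mathrm{Ext}(M).$$
Now apply the barrier to $\hat M$. ∎

The second consequence concerns our own fine mechanisms, which may attract ineffective buyers. Such buyers are willing to bear large losses, and a cost mechanism could collect those losses as profit. The barrier therefore limits the harm they do.

**Corollary 2.** If $N$ is a fine mechanism whose fines are all at least $\Lambda$, then $\lambda\,\mathrm{Ext}_{[1,\infty]}(N)\le S/31$.

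*Proof.* For each item, let $c_\lambda$ minimize $c+\lambda g(c)$ over $c\ge0$. The minimum is $\varphi(1,\lambda)$. For $\theta\ge1$ and $y\ge\Lambda$,
$$\varphi(\theta,y)-c_\lambda-\lambda g(c_\lambda)\ \ge\ \varphi(\theta,y)-\varphi(\theta,\lambda)\ \ge\ (y-\lambda)R(\theta,y)\ \ge\ 31\lambda R(\theta,y).$$
In particular, Lemma 1 applies to $N$ with $K=[1,\infty]$ and $\hat c=c_\lambda$. It yields a cost mechanism $\hat N$ with
$$S\ \ge\ \mathrm{Prof}(\hat N)-\lambda\,\mathrm{Ext}(\hat N)\ \ge\ 31\lambda\,\mathrm{Ext}_K(N).\qquad ∎$$

## 6 Homogeneous Bands of Effective Buyers

### 6.1 The Repricing Lemma

Suppose we replace the policy of each device $d$ by $(y'(d),0)$. A buyer's burden falls by $b(\theta,d)-\varphi(\theta,y'(d))$, an amount the seller does not know. The seller instead uses an estimate $W(d)\ge0$, whose error is
$$G(\theta,d)=W(d)-b(\theta,d)+\varphi(\theta,y'(d)).$$

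**Lemma 2 (Repricing).** For every mechanism $M$ and all functions $y',W\ge0$, there is a fine mechanism $N$ that sells devices of $M$ under the new policies and has the following properties. First, $N[W]\le4\,\mathrm{Prof}(N)$. Second, for every set $I$,
$$3\,\mathrm{Prof}(N)\ \ge\ N_I[G]+\tfrac34\mathrm{Prof}_I(M)+M_I[\tfrac34W-G].$$
In $N[W]$ and $N_I[G]$, the argument $d$ is the device with its original policy.

*Proof.* Fix a buyer, and let $f(t)$ be the probability of her type $t$. Each report $s$ in $M$ gives her an interim lottery over sets of devices. Let $W_s$ and $G_s(\theta)$ be the expected sums of $W$ and $G$ over this lottery, and put $h_s=\pi(s)+W_s\ge0$. Let $U(t,s)$ be the utility in $M$ of type $t=(v,\theta)$ reporting $s$.

Offer the same lottery, under the new policies, at price $h_s/4$. By the definition of $G$, type $t$ gets utility
$$U'(t,s)=U(t,s)+\tfrac34h_s-G_s(\theta).$$

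Choose $\nu\ge0$ to maximize $\sum_{t,s}\nu(t,s)U'(t,s)$ subject to $\sum_s\nu(t,s)\le f(t)$ and $\sum_t\nu(t,s)\le f(s)$. Linear programming duality gives numbers $\beta_t,\alpha_s\ge0$ such that:

- $\beta_t\ge U'(t,s)-\alpha_s$, with equality whenever $\nu(t,s)>0$;
- $\beta_t=0$ if the constraint for $t$ is slack;
- $\alpha_s=0$ if the constraint for $s$ is slack.

We now define $N$. A buyer who reports $t$ is assigned the surrogate $s$ with probability $\nu(t,s)/f(t)$, and then pays $h_s/4+\alpha_s$. With the remaining probability she is *unmatched* and pays nothing. In that case we draw a dummy surrogate for her, with probabilities proportional to $f(s)-\sum_t\nu(t,s)$. We do this independently for all buyers and run $M$ on the surrogates. Matched buyers receive their devices under the new policies. Unmatched buyers receive nothing.

Under truthful reporting, each buyer's surrogate is distributed as her type, so the interim lotteries are those of $M$. A truthful buyer of type $t$ gets $\beta_t\ge0$, and no report gives her more. Prices are nonnegative. Thus $N$ is a fine mechanism.

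Treat being unmatched as an outcome $s$ with $U=U'=h_s=G_s=\alpha_s=0$. Write $\mathbb E$ for the expectation over $t$ and its outcome $s$, summed over buyers. Then $\mathrm{Prof}(N)=\mathbb E[h_s/4+\alpha_s]$, which gives the first claim.

For the second claim, note that $U'(t,s)-\alpha_s=\beta_t\ge U'(t,t)-\alpha_t$. Also $U(t,t)\ge U(t,s)$, since $M$ is BIC and IR. Combining these,
$$\tfrac34h_s+\alpha_t\ \ge\ G_s(\theta)+\tfrac34h_t-G_t(\theta).$$
Take expectations over types with $\theta\in I$. The right side becomes the right side of the lemma. The left side is at most $\mathbb E[\frac34h_s+\alpha_t]$.

Every surrogate with a positive $\alpha$ is fully used, so $\mathbb E[\alpha_t]=\mathbb E[\alpha_s]$. Finally, $\mathbb E[\frac34h_s+\alpha_s]\le3\,\mathrm{Prof}(N)$. ∎

Buyers outside $I$ also purchase in $N$, and we have to bound their externalities. For a uniform fine, this is possible whenever $W$ is large enough.

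**Lemma 3.** Let $y'\equiv\Lambda$. Suppose $W(d)\ge\frac14\Lambda R(1,\Lambda)$ for all devices $d$ of $M$, and $G(\theta,d)\ge0$ for all $\theta\in I$. Then
$$\tfrac34\mathrm{Prof}_I(M)+M_I[\tfrac34W-G]\le7S.$$

*Proof.* Let $N$ be given by Lemma 2. A buyer with $\theta<1$ has risk at most $R(1,\Lambda)$ on each device. Hence
$$\Lambda\,\mathrm{Ext}_{(0,1)}(N)\le4N[W]\le16\,\mathrm{Prof}(N).$$
Together with the barrier and Corollary 2, this gives $\mathrm{Prof}(N)\le S+\frac12\mathrm{Prof}(N)+S/31$. So $3\,\mathrm{Prof}(N)\le7S$, and Lemma 2 finishes the proof. ∎

### 6.2 Moderately Effective Buyers

**Lemma 4.**

- (a) For every mechanism $M$ and every $j\ge1$, $\ \mathrm{Prof}_{B_j}(M)\le10S+86\lambda\,\mathrm{Ext}_{B_j}(M)$.
- (b) If $M$ is a fine mechanism whose fines are all at least $10\Lambda$, then $\lambda\,\mathrm{Ext}_{(1/2,1)}(M)\le S$.

*Proof.* Let $I=B_j$ in case (a), and $I=(1/2,1)$ in case (b). Take $y'\equiv\Lambda$. For a device $d$ with policy $(y,c)$, define
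$$H(\theta)=b(\theta,y+2\Lambda,c)-\varphi(\theta,\Lambda),\qquad W(d)=\sup_{\theta\in I}H(\theta).$$
By Observation 1(a) and (b),
$$H(\theta)=\int_0^c\max\{1-\theta,\ 1-\Lambda\gamma(z)\}\,dz+\int_\Lambda^{y+2\Lambda}r(\theta,s,c)\,ds.$$

Each term is nonnegative and varies by a factor of at most two over $I$. For the first term, $1-\theta$ varies by at most that factor in case (a), and $c=0$ in case (b). For the second term, use Observation 1(c) and $I\subseteq(1/2,1)$. Therefore $W/2\le H(\theta)\le W$ on $I$.

For $\theta\in I$, Observation 1(b) gives $H(\theta)\ge\varphi(\theta,2\Lambda)-\varphi(\theta,\Lambda)$. So $W\ge\frac14\Lambda R(1,\Lambda)$ by (1). Next,
$$G(\theta,d)=\big[W-H(\theta)\big]+\big[b(\theta,y+2\Lambda,c)-b(\theta,y,c)\big].$$
Hence $0\le G\le W/2+2\Lambda r(\theta,d)$ on $I$. Lemma 3 now gives
$$\tfrac34\mathrm{Prof}_I(M)+M_I[W/4-2\Lambda r]\le7S.\tag{2}$$

Dropping $W$ from (2) proves (a).

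In case (b), $W\ge\varphi(\theta,y)-\varphi(\theta,\Lambda)\ge9\Lambda r(\theta,d)$ for all $\theta\in I$. So (2) gives $\frac14\Lambda\,\mathrm{Ext}_I(M)\le7S$, that is, $8\lambda\,\mathrm{Ext}_I(M)\le7S$. ∎

### 6.3 Highly Effective Buyers

The band $B_0=(0,1/2]$ contains arbitrarily many scales of $\theta$, so the previous argument does not apply to it. Instead we remove each standard and raise each fine by a fixed amount. The error $G$ then bounds the risk of whatever the buyer ends up choosing.

**Lemma 5.** For every mechanism $M$, $\ \mathrm{Prof}_{B_0}(M)\le12S+427\lambda\,\mathrm{Ext}_{B_0}(M)$.

*Proof.* Let $\mu=10\Lambda=320\lambda$. For a device with policy $(y,c)$, set $y'=y+\mu$ and $W=c$. Then
$$G(\theta,d)=\varphi(\theta,y+\mu)-\ell(\theta,y,c).$$
Since $\ell(\theta,y,c)\le\varphi(\theta,y)$, Observation 1(a) gives $G\ge\mu R(\theta,y+\mu)$. This is $\mu$ times the risk of the device under its new policy.

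On the other hand, the buyer can reproduce her old security level by supplying $c$ more units herself. So $G\le\theta c+\mu r(\theta,d)$, and therefore $\frac34W-G\ge-\mu r(\theta,d)$ on $B_0$. Lemma 2 gives a fine mechanism $N$ with
$$3\,\mathrm{Prof}(N)\ \ge\ \mu\,\mathrm{Ext}_{B_0}(N)+\tfrac34\mathrm{Prof}_{B_0}(M)-\mu\,\mathrm{Ext}_{B_0}(M).$$

All fines in $N$ are at least $10\Lambda$. Applying Lemma 4(b) and Corollary 2 to $N$ bounds $\lambda\,\mathrm{Ext}_{(1/2,\infty]}(N)$ by $2S$. The barrier then gives
$$\mathrm{Prof}(N)\le3S+\lambda\,\mathrm{Ext}_{B_0}(N).$$
Since $\mu\ge3\lambda$, the last two displays imply $\frac34\mathrm{Prof}_{B_0}(M)\le9S+320\lambda\,\mathrm{Ext}_{B_0}(M)$. ∎

## 7 General Distributions

### 7.1 A Lower Bound

In our example, low-margin offers contain more built-in security than high-margin offers. A more effective buyer finds this security more wasteful, which keeps her away from the low-margin offers. Neither instrument can do this screening alone.

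*Proof of Theorem 3.* Let $L=16^n$ and $\sigma=2^n$. For $0\le i\le n$, put
$$u_i=\tfrac12\,4^{i-n},\qquad\theta_i=1-u_i,\qquad a_i=Lu_i/2^i.$$
Thus $a_0=4^n/2$ and $a_i=2^ia_0$. Let $\Phi(\theta)=\varphi(\theta,e^L)=\theta(L+1-\ln\theta)$. There are $m$ identical items, with $m=2^{n-1}$ for form (i) and $m=1$ for form (ii). In both cases $m\sigma\le a_0$.

**The population.** For $1\le j\le n$, let $v_j(A)=a_j+|A|\,\Phi(\theta_j)$ for $A\ne\emptyset$. These valuations are monotone and submodular. Let $w_j=2^{-j}$ for $j<n$, and $w_n=2^{1-n}$. Then $\sum_jw_j=1$, and $\sum_{l>i}w_l=w_i$ for $i<n$.

Let $T=1+a_n+m(L+1)$, so that every value is at most $T-1$. For $1\le i,j\le n$, draw $v_j$ with probability proportional to $w_jT^j$, and independently draw $\theta_i$ with probability proportional to $T^{-i}$. Note that $1/\theta_i\ge1+u_1\ge1+4^{-n}$.

We rescale all profits and externalities by a common factor, so that type $(v_j,\theta_i)$ has mass $w_jT^{j-i}$. Types with $i>j$ have total mass at most $1/(T-1)$.

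On $(0,1]$ we have $\Phi'\ge L$. So for $A\neq\emptyset$, and for $\theta=1$ or $\theta=\theta_i$ with $i<j$,
$$v_j(A)-|A|\,\Phi(\theta)\ \le\ \tfrac12Lu_j-\tfrac34|A|Lu_j\ \le\ -|A|\,a_0.\tag{3}$$

**The menu $M$.** There are $n$ offers. In form (i), offer $l$ consists of $2^{n-l}$ items, each with policy $(e^L,L/2^{n+1})$. In form (ii), it consists of the single item with policy $(e^L,L/2^{l+1})$. In both cases the total standard of offer $l$ is $L/2^{l+1}$. We price it so that its margin is $a_l/2$.

Every type exerts effort on every device, with risk $\theta e^{-L}$ and burden $\Phi(\theta)+(1-\theta)c$. So $\rho\ge e^{-L}/2$. The utility of type $(v_i,\theta_i)$ for offer $l$ is
$$a_i-u_iL/2^{l+1}-a_l/2.$$
This is zero for $l=i$. It is negative for $l>i$, because then $a_l/2\ge a_i$. It is negative for $l<i$, because then $u_iL/2^{l+1}\ge a_i$. Let this type buy offer $i$. By (3), types $(v_j,\theta_i)$ with $i<j$ buy nothing. Therefore
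$$\mathrm{Prof}(M)\ge\sum_iw_ia_i/2\ge na_0/2,\qquad\mathrm{Ext}(M)\le2me^{-L}.$$

**Simple mechanisms.** Let $\lambda=e^{L-\sigma}$, so that $\varphi(\theta,\lambda)=\Phi(\theta)-\theta\sigma$ for $\theta\le5/4$. We claim that every simple $N$ satisfies
$$\mathrm{Prof}(N)-\lambda\,\mathrm{Ext}(N)\le\tfrac72a_0+1.\tag{4}$$
By IR, a type's contribution to the left side, per unit of mass, is at most
$$\mathbb E\Big[v(A)-\sum_{d\in A}(b+\lambda r)\Big].$$

In a cost mechanism, $b+\lambda r=c+\lambda e^{-c}\ge\Phi(1)-\sigma$. By (3) and $\sigma\le a_0$, no type contributes a positive amount.

Now let $N$ be a fine mechanism. By Observation 1(d), $b+\lambda r\ge\Phi(\theta)-\sigma$. So types with $i<j$ contribute at most $0$, again by (3). Types with $i>j$ contribute at most $1$ in total.

It remains to consider the types $t_i=(v_i,\theta_i)$. For $t_i$, let $q_i$ be the probability of receiving a nonempty bundle. Let $m_i$, $\xi_i$ and $X_i$ be the expected number of devices, the expected total security she adds, and the expected number of compromised devices. Let $p_i$ be her expected payment and $U_i$ her utility. Since fines are nonnegative,
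$$p_i\le q_ia_i+m_i\Phi(\theta_i)-\theta_i\xi_i-U_i.$$

Type $t_{i+1}$ can report $t_i$ and copy her security choices. Hence $U_{i+1}\ge U_i+\Delta_i$, where
$$\Delta_i=q_i(a_{i+1}-a_i)+m_i\big(\Phi(\theta_{i+1})-\Phi(\theta_i)\big)+(\theta_i-\theta_{i+1})\xi_i.$$
Since $U_1\ge0$, we obtain $\sum_iw_iU_i\ge\sum_{i<n}w_i\Delta_i$. Put $\tilde\theta_i=2\theta_i-\theta_{i+1}=1+2u_i$, which is at most $5/4$ for $i<n$. Using $a_{i+1}=2a_i$,
$$\sum_iw_i(p_i-\lambda X_i)\le w_n(a_n+m\sigma)+\sum_{i<n}w_i\Big[m_i\big(2\Phi(\theta_i)-\Phi(\theta_{i+1})\big)-\tilde\theta_i\xi_i-\lambda X_i\Big].$$

By the definition of $\varphi$, we have $\tilde\theta_i\xi_i+\lambda X_i\ge m_i(\Phi(\tilde\theta_i)-\tilde\theta_i\sigma)$. Since $|\Phi''|\le2$ on $[1/2,5/4]$,
$$2\Phi(\theta_i)-\Phi(\theta_{i+1})-\Phi(\tilde\theta_i)\le2(3u_i)^2\le\tfrac12.$$
So each bracket is at most $m(\frac12+\frac54\sigma)\le\frac32a_0$. Also $w_na_n=2a_0$ and $m\sigma\le a_0$. The whole sum is therefore at most $\frac72a_0$, which proves (4).

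Finally, suppose $\mathrm{Ext}(N)\le e^\sigma\mathrm{Ext}(M)$. Then $\lambda\,\mathrm{Ext}(N)\le2m$, and (4) gives
$$\mathrm{Prof}(N)\le\tfrac72a_0+1+2m\le5a_0\le\tfrac{10}{n}\mathrm{Prof}(M).\qquad ∎$$

### 7.2 A Matching Approximation

*Proof of Theorem 1.* Let $X=\mathrm{Ext}(M)$ and $S=\mathrm{Prof}(M)/(10J+440)$. Suppose the theorem fails. By Observation 2, $(S,\lambda)$ is a barrier for $\lambda=S/X$.

Put $\theta_0=1-2^{-J}$. The choice of $J$ gives $\rho^{\theta_0-1}\le e$. The sets $B_0,\dots,B_{J-1}$ and $[\theta_0,\infty]$ cover all types, and all margins are nonnegative. Adding Lemma 5, Lemma 4(a) and Corollary 1,
$$\mathrm{Prof}(M)\le12S+10(J-1)S+S+(427+e)\lambda X\le(10J+433)S.$$
This contradicts the choice of $S$. ∎

### 7.3 A Constant Approximation

To avoid paying for every band, we let buyers in the first few bands imitate the buyers who are barely more effective than the seller.

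*Proof of Theorem 2.* Let $X=\mathrm{Ext}(M)$ and $S=\delta\,\mathrm{Prof}(M)/(20J+530)$. Suppose the theorem fails, so that $(S,\lambda)$ is a barrier for $\lambda=S/X$. Put $\theta_0=1-2^{-J-1}$ and $K=(\theta_0,1)$.

Apply Lemma 5 to $B_0$, Lemma 4(a) to $B_1,\dots,B_J$, and Corollary 1 to $[1,\infty]$. This gives
$$\mathrm{Prof}(M)-\mathrm{Prof}_K(M)\le(10J+441)S.\tag{5}$$

Let $P_i$ and $X_i$ be buyer $i$'s contributions to $\mathrm{Prof}_K(M)$ and $\mathrm{Ext}_K(M)$. Let $\hat M$ be the mechanism of Lemma 1 for the set $K$, with $\hat c=b(\hat\theta,d)$. In $\hat M$, buyer $i$ has expected margin $P_i$, whatever her true $\theta$ is.

Fix $j\le J-1$ and put $w=2^{-j-1}$, so that $B_j=(1-2w,1-w]$. We apply Lemma 3 to $\hat M$ with $I=B_j$. To a device with standard $\hat c$, assign
$$W=\max\{\hat c,\ \varphi(\theta_0,2\Lambda)\}-\varphi(1-2w,\Lambda).$$
Since $1-2w\le\theta_0$, inequality (1) gives $W\ge\frac14\Lambda R(1,\Lambda)$. The device has burden $\hat c$ for every buyer. So, for $\theta\in B_j$,
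$$G=\big(\varphi(\theta_0,2\Lambda)-\hat c\big)^++\Delta,\qquad\text{where }\Delta=\varphi(\theta,\Lambda)-\varphi(1-2w,\Lambda)\ge0.$$

By Observation 1(d), the first term of $G$ is at most $2\Lambda r(\hat\theta,d)$. Here $d$ is the original device of $M$, and $\hat\theta\in K$ is the imitated parameter.

For the second term, concavity gives $\Delta\le\varphi(w,\Lambda)\le2\varphi(w/2,\Lambda)$. Since $\theta+w/2\le\theta_0$, Observation 1(e) gives
$$W-\Delta\ \ge\ \varphi(\theta_0,2\Lambda)-\varphi(\theta,\Lambda)\ \ge\ \varphi(w/2,\Lambda)\ \ge\ \Delta/2.$$
Thus $\Delta\le\frac23W$, and $\frac34W-G\ge-2\Lambda r(\hat\theta,d)$.

The outcome of $\hat M$ is independent of the buyers' true effectiveness. Lemma 3 therefore yields
$$\sum_i\Pr[\text{buyer } i\text{ has }\theta\in B_j]\,\big(\tfrac34P_i-2\Lambda X_i\big)\le7S.\tag{6}$$

If $k\ge1+\eta$, then $1-\theta\ge\eta/2\ge2^{-J}$, so $\theta\in B_0\cup\dots\cup B_{J-1}$. In particular, every type in $K$ has $1<k<1+\eta$. By hypothesis, a buyer who can have such a type lies in $B_0\cup\dots\cup B_{J-1}$ with probability at least $\delta$. Every other buyer has $P_i=X_i=0$. Summing (6) over $j$,
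$$\tfrac34\delta\,\mathrm{Prof}_K(M)\le7JS+2\Lambda X=(7J+64)S.$$
Together with (5), this gives $\mathrm{Prof}(M)\le(20J+527)S/\delta$, a contradiction. ∎

**Remark (form of the regulation).** The proofs of Theorems 1 and 2 apply the barrier only to mechanisms that use one of four rules:

- the fine $\Lambda$;
- the fine $y+10\Lambda$;
- the standard $c_\lambda$;
- the standard $b(\theta_0,y,c)$, for a fixed $\theta_0$.

So $M'$ can be taken to use one of these rules, and to operate with some probability as in Observation 2. If the policy in $M$ depends only on the item, the same is true in $M'$. If the items share a risk curve and $M$ uses one policy throughout, then $M'$ uses a single fine or a single standard.

## 8 Summary

In markets with any number of items and buyers, using only fines or only standards costs a factor of $\Theta(\log\log(1/\rho))$ in profit in the worst case, with no increase in externalities. The factor is constant when each buyer has a constant probability of being noticeably more effective than the seller. The valuations play no role in either guarantee. In the worst case, the benefit of the second instrument comes from price discrimination among buyers who are almost exactly as effective as the seller.

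Three assumptions remain. We used the independence of value and effectiveness in Lemma 1. We excluded benchmarks that subsidize some buyers. We also let the regulator control prices, so the question raised in [6] about competing sellers is still open when those sellers set their own prices.
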